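\documentclass[preprint,showpacs,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Phase time, positive dwell time and the largest time advance in Klein-Gordon tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known relation between the phase and dwell times of a Klein-Gordon particle involves the charge stored in the barrier, which has no definite sign and sets no limit on the phase time.
For an arbitrary barrier of width $L$, supercritical barriers included, an exact relation is derived in which the dwell time is at least $|T|L/c$.
The remaining terms are a self-interference delay, one advance for each of the $s$ sign changes in the charges of the bound states, and one advance for each non-real eigenvalue.
If the spectrum is real, the phase time at momentum $p$ is therefore at least $|T|L/c-(s+|R|)\hbar m/p^2$, where $T$ and $R$ are the transmission and reflection amplitudes.
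Its infimum over all such barriers is shown to be exactly $-(s+1)\hbar m/p^2$, and the optimal bound is also found when non-real eigenvalues are prescribed.
At low energies the same infimum is approached by non-negative electrostatic barriers only slightly higher than $2mc^2$.
\end{abstract}

\pacs{03.65.Xp - 03.65.Pm}
\keywords{Phase Time - Dwell Time - Causality Bound - Klein-Gordon Equation}
\maketitle

Two time scales dominate the discussion of how long tunneling takes \cite{Hau89}.
The phase time follows the peak of the transmitted packet \cite{Wig55}, and the dwell time measures how much of the wave is stored in the barrier \cite{Smi60}.
The phase time can be shorter than the time light needs to cover the same distance \cite{Har62}, and it can be negative, although no signal outruns light \cite{Gav23}.
For the Schr\"odinger and Dirac equations the two times differ by a self-interference delay \cite{Win03,Win04}.
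Since the dwell time is positive in those theories, this relation also limits how early the peak can emerge.

Spinless relativistic particles behave differently.
Bonin {\it et al.} \cite{Bon06} kept a positive density by replacing the Klein-Gordon equation with a Hermitian Hamiltonian of Duffin-Kemmer-Petiau type.
Bernardini \cite{Ber08} worked with the Klein-Gordon equation itself.
For a rectangular barrier he found that the phase time is governed by a re-scaled dwell time, built from the charge density, which can change sign.
He also pointed out negative phase times at the lower edge of the tunneling zone.
A supercritical barrier can even be crossed without reflection in a negative time proportional to its width, an effect whose acausal nature was analyzed in Ref.~\cite{Gut20}.

The available lower bounds do not cover these cases.
Wigner's bound \cite{Wig55} and its one-dimensional forms \cite{Mug02} concern self-adjoint Hamiltonians.
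The strongest general result we know of is due to Han \cite{Han26}, who showed that the phase time of a lossless two-port is at least $|T|L/c$ if its scattering matrix is a causal contraction.
The Klein-Gordon scattering matrix is in general not a contraction in the upper half of the energy plane.
It has poles at bound states of either charge, and in strong fields it has poles at non-real energies \cite{Sch40,Lan06}.
In this manuscript we determine how much time advance these poles can produce.
We obtain a relation with a positive dwell time that holds for every barrier, Eq.~(\ref{main}), deduce the bounds (\ref{I}) and (\ref{II}), and construct barriers that saturate them.

Set $\hbar=c=1$ and consider, for $m>0$,
\begin{equation}
\phi''=\left[m^2+W(x)-(E-V(x))^2\right]\phi .
\label{KG}
\end{equation}
The electrostatic potential $V$ and the scalar potential $W$ are real, bounded and zero outside $[0,L]$, and otherwise arbitrary.
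Primes denote $x$-derivatives and dots denote $E$-derivatives.
Let $\Omega$ be the complex $E$-plane cut along the real half-lines $|E|\ge m$.
On $\Omega$ we put
\begin{equation}
\kappa=-ik=\sqrt{m^2-E^2},\quad \operatorname{Re}\kappa>0,\qquad
\xi=\frac{\kappa}{E+m},\qquad \eta=i\xi=\frac{k}{E+m}.
\end{equation}
Values on the cuts are taken from above, so that $\eta>0$ on both.
The variable $\xi$ maps $\Omega$ conformally onto the right half-plane.
It is positive and decreasing in the gap $-m<E<m$, and $\dot\eta/\eta=m/k^2$.

Let $f_-$ and $f_+$ be the solutions equal to $e^{-ikx}$ for $x\le0$ and to $e^{ik(x-L)}$ for $x\ge L$, respectively, and let $D=f_-'f_+-f_-f_+'$.
The scattering states for incidence from the left and from the right are $\phi_1=Tf_+$ and $\phi_2=Tf_-$.
With phases referred to the faces of the barrier,
\begin{equation}
S=\begin{pmatrix}R_1&T\\T&R_2\end{pmatrix},\qquad
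1+S=\frac{2\kappa}{D}\begin{pmatrix}f_+(0)&1\\1&f_-(L)\end{pmatrix}.
\label{S}
\end{equation}
On the cuts $S$ is unitary, $|R_1|=|R_2|\equiv|R|$, and $\det S=-T/T^*=D(E,-\kappa)/D(E,\kappa)$.
The phase time at an energy $E>m$ is thus
\begin{equation}
t_\varphi=\frac{\dd}{\dd E}\arg T=\frac12\frac{\dd}{\dd E}\arg\det S .
\end{equation}

We shall use one algebraic identity several times.
If $S=(\nu+iY)(\nu-iY)^{-1}$, with $\nu>0$ and $Y$ real symmetric, then $\arg\det S=2\tr\arctan(Y/\nu)$, and differentiation gives
\begin{equation}
\frac12\frac{\dd}{\dd E}\arg\det S=\frac1{4\nu}\sum_{i=1,2}v_i^\dagger\dot Yv_i-\frac{\dot\nu}{2\nu}\im\tr S ,
\label{alg}
\end{equation}
where $v_1,v_2$ are the columns of $1+S$.
The physical $S$ has this form with $\nu=k$ and $Y=\Lambda$, the matrix that takes the boundary values $v=(\phi(0),\phi(L))$ of a solution to $(\phi'(0),-\phi'(L))$.
Smith's variational argument \cite{Smi60} gives $v^\dagger\dot\Lambda v=2\int_0^L(E-V)|\phi|^2\dd x$, so that
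\begin{equation}
t_\varphi=\frac1{2k}\sum_{i=1,2}\int_0^L(E-V)|\phi_i|^2\,\dd x-\frac{E}{2k^2}\im(R_1+R_2).
\label{charge}
\end{equation}
For a rectangular barrier this is the relation of Ref.~\cite{Ber08}, except that the coefficient of $\im R$ is $E/k^2$ instead of the $1/E$ printed there.
The first term has no definite sign, and our aim is to replace it with one that does.

We begin with the analytic structure of $S$.
Write $f_+=A(1+r)$ and $f_+'=ikA(1-r)$, and put $g=(W-V^2+2EV)/2ik$.
Then $R_1=r(0)$, $T=1/A(0)$, and Eq.~(\ref{KG}) becomes
\[
A'/A=ik+g(1+r),\qquad r(x)=\int_x^Le^{2ik(x'-x)}\,g\,(1+r)^2\,\dd x' .
\]
Let $|E|\to\infty$ with $\im E\ge0$, so that $g\to-iV$ uniformly.
The part of the integral that does not contain $r$ tends to zero uniformly in $x$ by the Riemann-Lebesgue lemma, and by Gronwall's inequality so does $r$.
The same argument applies from the other side, hence
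\begin{equation}
R_{1,2}\to0,\qquad T=e^{ikL-i\int V\dd x}\,[1+o(1)].
\label{asy}
\end{equation}
Near each threshold $D$ is analytic in $\kappa$, while $S$ is meromorphic in $\kappa$ and therefore regular, by unitarity.
On the open cuts $D\neq0$, because $|T|\le1$, and in $\Omega$ we have $D(E^*)=D(E)^*$.
It follows that $D$ has finitely many zeros in $\Omega$.
These are the eigenvalues of the barrier.
They consist of bound states $E_n$ in the gap and of conjugate pairs of non-real eigenvalues $\lambda$, each pair containing an exponentially growing mode.

At a real zero of order $N$ the solutions $f_\pm$ are proportional to one real function $u_n$.
By Eq.~(\ref{S}), the leading singularity of $S$ is
\begin{equation}
\frac{\gamma_n\,vv^{\rm T}}{(E_n-E)^N},\qquad v=(u_n(0),u_n(L))^{\rm T},
\label{pole}
\end{equation}
with $\gamma_n$ real and non-zero.
The Wronskian identity $\dot D(E_n)=-2\int(E_n-V)f_+f_-\dd x$ shows that the zero is simple exactly when the charge
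\[
q_n=2\int_{-\infty}^{\infty}(E_n-V)\,u_n^2\,\dd x
\]
is non-zero, and that $\gamma_n=2\kappa(E_n)/q_n$ in that case.
A zero of order $N>1$ will be counted as $N$ coincident levels of alternating charge, the first having the sign of $\gamma_n$.
{\em We denote by $s$ the number of sign changes in the sequence of charges, the bound states being ordered by energy.}
For each sign change choose an energy $\mu_j$ strictly between the two levels concerned, or equal to their common value if they coincide.

To any point $z\in\Omega$ we attach a Blaschke factor $b_z$, which has modulus one on the cuts, and its phase derivative at $E>m$:
\begin{equation}
b_z=\frac{\xi-\xi(z)}{\xi+\xi(z)^*},\qquad
t_z=\frac{\dd\arg b_z}{\dd E}=\frac{m}{k^2}\,\frac{2\eta\,\im\eta(z)}{|\eta-\eta(z)|^2}>0 .
\label{tz}
\end{equation}
For $\mu$ in the gap,
\begin{equation}
t_\mu=\frac{\sqrt{m^2-\mu^2}}{k\,(E-\mu)}\le\frac m{k^2}.
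\label{tmu}
\end{equation}
As a function of $\mu$, this increases up to its maximum $m/k^2$ at $\mu=m^2/E$ and then decreases.
Now define
\begin{equation}
B=\pm\prod_{j=1}^sb_{\mu_j}\prod_\lambda b_\lambda,\qquad \tilde S=BS,\qquad t_U=\sum_\lambda t_\lambda ,
\end{equation}
where $\lambda$ runs over all non-real eigenvalues, in both half-planes and with multiplicity.
The factor $B$ plays the part of the definitizing polynomial in the theory of indefinite inner products \cite{Lan82}.
It removes the non-real poles of $S$ and leaves only simple poles in the gap.
In the gap $b_\lambda b_{\lambda^*}$ is positive, while $b_\mu$ has the sign of $\mu-E$.
Thus $B$ changes sign exactly where the charges do.
By Eq.~(\ref{pole}), its overall sign can be chosen so that every pole of $\tilde S$ has the form $C_n/(E_n-E)$ with $C_n\ge0$.

Recall that a matrix function is of Herglotz type if it is analytic with non-negative imaginary part for $\im E>0$.
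Such a function is the sum of a constant, a term $CE$ with $C\ge0$, and the Cauchy integral of a positive matrix measure.
The absolutely continuous part of the measure has density $1/\pi$ times the imaginary part of the boundary values \cite{Ges00}.
We claim that
\[
F=(1+\tilde S)/\xi
\]
is of this type.
On the cuts $\im F=\operatorname{Re}(1+\tilde S)/\eta\ge0$, since $\tilde S$ is unitary, and in the gap $F$ is real.
Its pole terms are Herglotz functions.
Once they are subtracted, the remainder is analytic for $\im E>0$, is bounded at infinity by Eq.~(\ref{asy}), and is continuous up to the real axis except for a singularity $O(|E-m|^{-1/2})$.
Its imaginary part is then non-negative by the Phragm\'en-Lindel\"of principle, which proves the claim.

By Eq.~(\ref{asy}), $\det F$ does not vanish identically, so $-F^{-1}$ is a Herglotz function too.
Put
\begin{equation}
Y=\xi-2F^{-1}=i\eta\,(1-\tilde S)(1+\tilde S)^{-1}.
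\label{Y}
\end{equation}
The last expression is real and symmetric on the real axis, apart from a discrete set of points.
Hence the absolutely continuous part of the measure of $-2F^{-1}$ is the same as that of the scalar Herglotz function $-\xi$.
The latter has neither a singular part nor a linear term.
The difference $Y$ is therefore again a Herglotz function, with a pure point measure:
\[
\dot Y=C+\sum_l\frac{P_l}{(\epsilon_l-E)^2},\qquad C\ge0,\quad P_l\ge0,\quad \epsilon_l\ \mbox{real}.
\]
In other words, $Y$ is the Wigner-Eisenbud reaction matrix \cite{Wig47} of a system with positive norm, whose transmission probability is that of the original barrier.
Its dwell time, averaged over the two directions of incidence, is
\begin{equation}
t_+=\frac1{4\eta}\sum_{i=1,2}\tilde v_i^\dagger\dot Y\tilde v_i\ge0 ,
\end{equation}
where $\tilde v_i$ are the columns of $1+\tilde S$; at the poles of $Y$ it is defined by continuity.
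Since $\tilde S=(\eta+iY)(\eta-iY)^{-1}$ and $\det\tilde S=B^2\det S$, Eq.~(\ref{alg}) yields the relation we were looking for,
\begin{equation}
t_\varphi=t_+-\frac m{2k^2}\im\left[B\,(R_1+R_2)\right]-\sum_{j=1}^st_{\mu_j}-t_U .
\label{main}
\end{equation}
The first two terms have the same structure as in the Dirac theory \cite{Win04}.
Everything peculiar to bosons is contained in the last two, which are explicit functions of the discrete spectrum.

The new dwell time also carries the width of the barrier.
Fix $E_0>m$, not a pole of $Y$, let $\eta_0=\eta(E_0)$, and consider
\[
\Sigma=(\eta_0+iY)(\eta_0-iY)^{-1}=(\tilde S+\rho)(1+\rho\tilde S)^{-1},\qquad \rho=\frac{\eta_0-\eta}{\eta_0+\eta}.
\]
This is a symmetric contraction for $\im E>0$, and it is unitary on the real axis.
At $E_0$ it equals $\tilde S$, and by Eq.~(\ref{alg}) the matrix $Q=-i\Sigma^\dagger\dot\Sigma$ has trace $2t_+$ there.
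Moreover $\Sigma_{12}=(1-\rho^2)BT/\det(1+\rho\tilde S)$.
At infinity $|\rho|$ tends to a limit smaller than one, so Eq.~(\ref{asy}) shows that $e^{-iEL}\Sigma_{12}$ is bounded in the upper half-plane.

At this point Han's argument \cite{Han26} applies, and we repeat it for completeness.
With $\sigma=\mathrm{diag}(1,-1)$, the two matrices $e^{\mp iEL\sigma/2}\,\Sigma\,e^{\pm iEL\sigma/2}$ are bounded and analytic, with unitary boundary values.
They are therefore contractions, and their delay matrices are non-negative:
\[
Q\ge\pm\tfrac12L\,(\Sigma^\dagger\sigma\Sigma-\sigma).
\]
At $E_0$ the matrix in parentheses has eigenvalues $\pm2|T|$.
Evaluating the two inequalities on the respective eigenvectors and adding, we find $t_+\ge|T|L$, and this extends to the poles of $Y$ by continuity.
With Eqs.~(\ref{tmu}) and (\ref{main}) we conclude that {\em every barrier satisfies, at every $E>m$,}
\begin{equation}
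t_\varphi\ \ge\ |T|\,L-(s+|R|)\,\frac m{k^2}-t_U .
\label{I}
\end{equation}

If the width term is given up, half of the advance $t_U$ can be recovered.
The function $f=\det\tilde S=B^2D(E,-\kappa)/D(E,\kappa)$ vanishes at each non-real eigenvalue, at least to the multiplicity of that eigenvalue.
Its poles lie in the gap.
There the eigenvalues of $Y$ can be written as $\tan\vartheta_1$ and $\tan\vartheta_2$, with $\vartheta_i(E)$ analytic and non-decreasing.
Putting $\xi=\tan\zeta$, where $0<\zeta<\pi/2$ and $\dot\zeta<0$, we get
\[
f=\prod_{i=1,2}\frac{\sin(\zeta+\vartheta_i)}{\sin(\zeta-\vartheta_i)} .
\]
The poles of each factor are simple, since $\dot\vartheta_i-\dot\zeta>0$.
Between two consecutive poles $\vartheta_i-\zeta$ increases from some $l\pi$ to $(l+1)\pi$, so $\vartheta_i+\zeta$ crosses $(l+1)\pi$ and the factor has a zero.
This is the familiar interlacing of bound and antibound states \cite{Sim00}.
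Consequently, on any interval of the gap $f$ has at most two more poles than zeros.
By the remark after Eq.~(\ref{tmu}), the set where $t_\mu>h$ is an interval.
Integrating the count over $0<h<m/k^2$ gives
\[
\sum_{\rm poles}t_\mu-\sum_{\rm zeros}t_\mu\le\frac{2m}{k^2},
\]
where both sums run over the gap.

Now multiply $f$ by the Blaschke factors of its poles, and divide it by those of its zeros in the gap and by $\prod_\lambda b_\lambda$.
The result is bounded and analytic in $\Omega$, with modulus one on the cuts.
Its modulus in $\Omega$ is then at most one, and so its phase is non-decreasing for $E>m$.
Hence $\dd\arg f/\dd E\ge t_U-2m/k^2$.
On the other hand, $\dd\arg f/\dd E=2(t_\varphi+\sum_jt_{\mu_j}+t_U)$.
Thus {\em every barrier also satisfies}
\begin{equation}
t_\varphi\ \ge\ -(s+1)\,\frac m{k^2}-\frac12\,t_U .
\label{II}
\end{equation}

To apply these bounds, and later to saturate them, we need a way of controlling the spectrum.
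The following count is an elementary form of the Pontryagin-space argument of Ref.~\cite{Lan06}.
For real $\mu$ let
\[
h_\mu[\phi]=\int_{-\infty}^{\infty}\left(|\phi'|^2+\left[m^2+W-(\mu-V)^2\right]|\phi|^2\right)\dd x .
\]
Call an eigenvalue $E_j$ {\em anomalous} relative to $\mu$ if $\im E_j>0$, or if it is real and $(E_j-\mu)q_j\le0$.
For anomalous eigenfunctions $u_j$, put $\varepsilon_j=E_j-\mu$ and $q_{ij}=\int u_i^*(E_i^*+E_j-2V)u_j\,\dd x$.
Equation (\ref{KG}) gives
\[
h_\mu(u_i,u_j)+\varepsilon_i^*\varepsilon_j\int u_i^*u_j\,\dd x=\varepsilon_jq_{ij}=\varepsilon_i^*q_{ij}.
\]
For distinct anomalous eigenvalues this matrix is therefore diagonal and non-positive.
Hence $h_\mu[\phi]+\int|\pi|^2\dd x\le0$ on the span of the pairs $(\phi,\pi)=(u_j,\varepsilon_ju_j)$.
These pairs are linearly independent, being eigenvectors of the first-order form of the equation.
If there were more than $M$ of them, a non-zero combination would have $\phi=0$ at any $M$ prescribed points.
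We obtain a {\em counting rule: if $h_\mu$ is positive on all non-zero functions that vanish at $M$ given points, there are at most $M$ distinct anomalous eigenvalues.}

As a first application, take a purely electrostatic barrier of any shape with $0\le V\le2m$.
Then $h_m$ is positive, and the rule with $M=0$ shows that all eigenvalues are real and of negative charge.
So $s=0$, $t_U=0$, and we may take $B=-1$.
Multiplying Eq.~(\ref{KG}) by $\phi_i^*$, integrating over the barrier, and comparing Eqs.~(\ref{charge}) and (\ref{main}), we find the positive dwell time in local form,
\[
t_+=\frac1{4k(E-m)}\sum_{i=1,2}\int_0^L\left(|\phi_i'|^2+\left[V(2m-V)+(E-m)^2\right]|\phi_i|^2\right)\dd x .
\]
For these barriers Eq.~(\ref{I}) reads $t_\varphi\ge|T|L-|R|m/k^2$.
Complete transmission is never superluminal, and a negative phase time requires $|R|/|T|>k^2L/m$.
The negative times of Ref.~\cite{Ber08} occur at the height $E+m>2m$, outside this class.
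So does the reflectionless barrier of height $2E$ \cite{Gut20}, for which $t_\varphi=-EL/k$.
By Eq.~(\ref{I}), its discrete spectrum must satisfy $t_U+sm/k^2\ge(1+E/k)L$.

We turn to the optimality of the bounds.
All our examples use the substitution $\phi=a\psi$, with $a(x)>0$ twice continuously differentiable, under which
\begin{equation}
(a^2\psi')'=a^2w\,\psi,\qquad w=m^2+W-(E-V)^2-\frac{a''}a,
\label{liou}
\end{equation}
and $h_\mu=\int a^2(|\psi'|^2+w|_{E=\mu}|\psi|^2)\,\dd x$.
We first treat Eq.~(\ref{I}) at a prescribed value of $|T|$.
Choose $\mu\in(-m,m]$, a real $\alpha$, a number $\beta>0$ and a small length $\ell$, and write $\kappa_\mu=\kappa(\mu)$.
Take $a$ and $V$ symmetric about $L/2$, with $a=e^{\kappa_\mu x}$ for $x\le0$, and with $a^2=\beta$ and $V=\mu$ on $[\ell,L-\ell]$.
On $[0,\ell]$ let $a$ interpolate between fixed positive bounds, and let $V$ be the constant for which $2\int_0^\ell a^2(\mu-V)\dd x=\alpha$.
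Finally set $W=a''/a+(\mu-V)^2-m^2$, so that $h_\mu=\int a^2|\psi'|^2\dd x$.

For $\mu=m$ the counting rule with $M=0$ gives $t_U=0$ and $s=0$.
For $\mu<m$ it holds with $M=1$, and the only anomalous eigenvalue is $\mu$ itself, with eigenfunction $a$.
An arbitrarily small change of $\alpha$ ensures that its charge $2\alpha+2\mu/\kappa_\mu$ is non-zero, so that $t_U=0$ and $s\le1$.
Put $\varepsilon=E-\mu$ and $\omega=\varepsilon L/2$.
As $\ell\to0$, the eigenvalues $e^{2i\delta_\pm}$ of $S$ converge, together with their energy derivatives, to those given by
\[
k\tan\delta_+=\kappa_\mu+\varepsilon(\alpha+\beta\tan\omega),\qquad
k\tan\delta_-=\kappa_\mu+\varepsilon(\alpha-\beta\cot\omega).
\]
If $\tan\omega>0$, we can choose $\alpha$ and $\beta$ to produce any values $-\pi/2<\delta_-<\delta_+<\pi/2$ at the energy of interest.
Then $|T|=\sin(\delta_+-\delta_-)$, and $t_\varphi=\dot\delta_++\dot\delta_-$ equals
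\begin{equation}
t_\varphi=\frac{|T|L}2\left(\chi+\frac1\chi\right)
+\sum_\pm\cos^2\delta_\pm\left[\left(\frac1\varepsilon-\frac E{k^2}\right)\tan\delta_\pm-\frac{\kappa_\mu}{k\varepsilon}\right],
\label{family}
\end{equation}
where $\chi=\tan\omega\,\cos\delta_+/\cos\delta_-$.

Take $\delta_+-\delta_-=\arcsin|T|$.
For $\mu=m$ and $\delta_++\delta_-=-\pi/2$, the sum in Eq.~(\ref{family}) is $-|R|m/k^2$; if $|T|=1$ we use $\delta_+=-\delta_-$ instead.
For $\mu=m^2/E$ and $\delta_+=-\delta_-$, the sum is $-(1+|R|)m/k^2$.
In both cases $\chi=1$ for an infinite arithmetic progression of widths.
{\em For $s=0$ and $s=1$, every $E>m$ and every $0<|T|\le1$, barriers with real spectrum and with these widths come arbitrarily close to equality in Eq.~(\ref{I}).}

Equation (\ref{II}) can be saturated in full generality.
Fix the energy, the width, an integer $s\ge0$ and a finite set ${\cal U}$ of non-real numbers closed under conjugation.
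The barrier will consist of an opaque core with a thin layer on each side.
If the core is impenetrable, the left layer is described by the ratio $y(E)=\phi'(0)/\phi(0)$ for the solution that vanishes at the core, and $R_1=(\kappa+y)/(\kappa-y)$.
We first design $y$.
Choose distinct positive numbers $\xi_1,\dots,\xi_{s+1}$ close to the value of $\eta$ at the given energy, and a much smaller $\xi_0>0$.
Define
\[
P(\xi)=(\xi-\xi_0)^e\prod_{j=1}^{s+1}(\xi+\xi_j)\prod_{\lambda\in{\cal U}}\bigl(\xi+\xi(\lambda)\bigr)=P_{\rm e}(\xi^2)+\xi P_{\rm o}(\xi^2),
\]
where $e=0$ or $1$ is chosen to make the degree an even number $2M_1$.
Take $y=(m+E)P_{\rm e}/P_{\rm o}$.
Since $\xi^2=(m-E)/(m+E)$, this is a ratio of real polynomials in $E$ of degrees at most $M_1$ and $M_1-1$, and
\begin{equation}
R_1=-\frac{P(\xi)}{P(-\xi)},\qquad y-\kappa=(m+E)\,\frac{P(-\xi)}{P_{\rm o}(\xi^2)} .
\label{target}
\end{equation}

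The eigenvalues of this layer are the points of ${\cal U}$ and $s+1$ real levels, located at $\xi=\xi_1,\dots,\xi_{s+1}$.
Comparing $1+R_1=2\kappa/(\kappa-y)$ with Eq.~(\ref{pole}), we see that the charge of a level has the sign of $\dot y-\dot\kappa$.
Now $2\xi_jP_{\rm o}(\xi_j^2)=P(\xi_j)>0$, and $P(-\xi)>0$ for large $\xi$.
The charges therefore alternate, the lowest level being negative.
The right layer is designed as the mirror image, with ${\cal U}$ omitted and each $\xi_j$ slightly displaced; its polynomial has degree $2M_2$.
Together the layers have the charge sequence $-,-,+,+,-,-,\dots$, with exactly $s$ sign changes.
Fix $\mu$ in the gap below all these levels.
The negative levels and the points of ${\cal U}$ in the upper half-plane are anomalous relative to $\mu$, and there are exactly $M_1+M_2$ of them.
By Eqs.~(\ref{tz}) and (\ref{target}), half the phase derivative of $R_1R_2$ is as close as we wish to
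\begin{equation}
-(s+1)\,\frac m{k^2}-\frac12\sum_{\lambda\in{\cal U}}t_\lambda .
\label{value}
\end{equation}

It remains to realize these layers with bounded potentials, without creating further instabilities or sign changes.
We borrow the ladder synthesis of network theory \cite{Cau58}, allowing elements of either sign, and work in a fixed unit of length.
An arbitrarily small change of the numerator and denominator of $y$ puts them in general position and does not affect the properties just listed.
Euclid's algorithm then gives
\begin{equation}
y=-1-g_1+\cfrac{1}{2+g_2-\cfrac{1}{2+g_3-\cdots-\cfrac{1}{2+g_{M_1}}}}\ ,
\label{cf}
\end{equation}
with real affine functions $g_l(E)=c_l+d_lE$.

The layer is built from $M_1$ {\em sites}, each followed by a {\em link}, all of length $\ell$.
On the $l$-th site put $a=1$, $V=d_l/2\ell$ and $W=V^2+c_l/\ell$, so that $w=g_l/\ell-k^2$ in Eq.~(\ref{liou}).
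On a link put $a^2=\ell$.
Join neighboring pieces by monotone transitions of $a$ of length $\ell^2$.
On links and transitions take $V=0$ and $W=a''/a$, so that $w=-k^2$.
In the core take $a=1$, $V=0$ and $W=K^2$, and outside the barrier take $a=1$.
As $\ell\to0$, the transfer matrices of $(\psi,a^2\psi')$ across a site, a link and a transition tend to
\[
\begin{pmatrix}1&0\\g_l&1\end{pmatrix},\qquad
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&1\end{pmatrix},
\]
locally uniformly in $E$.
Passing backwards through a site replaces $y$ by $y-g_l$, and passing backwards through a link replaces it by $-1+1/(1-y)$.
Starting from $\psi=0$ at the core, we recover Eq.~(\ref{cf}).

As $K\to\infty$, the transfer matrix of the core, divided by its lower left entry, tends to $\bigl(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\bigr)$.
In these limits $D$, up to a non-vanishing factor, converges to the product of the functions $\kappa-y$ of the two layers, each multiplied by its denominator.
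The convergence is uniform on $[\mu,m]$ and on compact subsets of $\Omega$.
Away from its poles $S$ converges locally uniformly to $\mathrm{diag}(R_1,R_2)$.
So for small $\ell$ and large $K$ the designed eigenvalues persist and remain simple, the real ones keep their charges, there are no other zeros in $[\mu,m]$, and $t_\varphi$ is close to the value (\ref{value}).

Additional eigenvalues are excluded by the counting rule.
At $E=\mu$ the function $w$ is at least $\kappa_\mu^2$ off the sites and is $O(1/\ell)$ on them.
If $\psi$ vanishes at a point of a site, then $\int|\psi'|^2\ge\ell^{-2}\int|\psi|^2$ on that site.
For small $\ell$, therefore, $h_\mu$ is positive on functions that vanish at one point of each of the $M_1+M_2$ sites.
The designed eigenvalues already exhaust this count.
There is consequently no further non-real eigenvalue, and any bound state below $\mu$ is simple and of negative charge, which leaves $s$ unchanged.

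We have shown that {\em for all $E>m$, $L>0$, $s$ and ${\cal U}$, there are barriers with exactly $s$ sign changes, whose non-real eigenvalues approximate ${\cal U}$ one to one, and whose phase times approach the right-hand side of Eq.~(\ref{II}).}
In particular, among barriers with real spectrum and $s$ sign changes, and in ordinary units,
\begin{equation}
\inf\,t_\varphi=-(s+1)\,\frac{\hbar m}{p^2},
\label{inf}
\end{equation}
whatever the width.

At low energies the scalar potential is not needed.
Keep $k$ and $L$ fixed, let $m\to\infty$, and write $E=m+z/2m$ and $W=0$.
Let $V=v(x)/2m$ in some regions, labeled $\iota=+1$, and $V=2m+v(x)/2m$ in the others, labeled $\iota=-1$, with $v$ bounded.
Then
\[
m^2-(E-V)^2=\iota\,(v-z)-\frac{(z-v)^2}{4m^2},
\]
and Eq.~(\ref{KG}) tends to $\phi''=\iota(v-z)\phi$, with $\kappa=\sqrt{-z}$.
We repeat the design with ${\cal U}$ empty, with $\kappa$ in place of $\xi$, with the roots $\xi_j$ replaced by numbers close to $k$, and with $y=P_{\rm e}(\kappa^2)/P_{\rm o}(\kappa^2)$.
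The $g_l$ are now affine in $z$.
Let $z_\mu<0$ lie below all the designed levels, and put $\mu=m+z_\mu/2m$.

A site now has $a^2=1/\ell$ and consists of two parts.
One has length $\alpha_+\ell$, with $\iota=1$ and $v=0$.
The other has length $\alpha_-\ell$, with $\iota=-1$ and $v$ constant.
Across the site $\int a^2w\,\dd x=(\alpha_--\alpha_+)z-\alpha_-v$, which can be any real affine function.
Links again have $a^2=\ell$ and length $\ell$.
Transitions again have length $\ell^2$, and they now include those to $a=1$ at the faces and at the core.
On links and transitions take $\iota=-1$ and $v=z_\mu-k^2-a''/a$, so that $w=z-z_\mu+k^2$.
In the core take $\iota=1$ and $v=K^2$.

The limiting transfer matrices are the same as before.
At $z=z_\mu$ the function $w$ is bounded on the sites and has a positive lower bound elsewhere.
On functions vanishing at one point of each site, the limiting form is thus at least a positive multiple of $\int|\phi|^2\dd x$.
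Once $\ell$ and $K$ are fixed, this inequality, the designed levels and the phase derivative all survive the $O(m^{-2})$ correction.
The counting rule applies as before, and $t_\varphi=2m\,\dd\arg T/\dd z$ with $z\to k^2$.
Hence {\em for every $s$, $k$, $L$ and $\epsilon>0$, and all sufficiently large $m$, there is a purely electrostatic barrier with $0\le V\le2m+O(1/m)$, real spectrum and $s$ sign changes, for which $t_\varphi<-(s+1-\epsilon)m/k^2$.}
The height $2m$ is thus a sharp threshold: up to it $k^2t_\varphi/m\ge-1$, whereas just above it this ratio can be made arbitrarily negative without any growing mode.

To conclude, the phase time of a Klein-Gordon particle is the sum of a dwell time not smaller than $|T|L/c$, a self-interference delay, and advances that can be read from the discrete spectrum.
Each reversal of charge among the bound states can supply an advance of at most $\hbar m/p^2$, and Eq.~(\ref{inf}) shows that this amount is approached.
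The absence of instabilities alone therefore does not limit the time advance.
Conversely, a phase time below $-(s+1)\hbar m/p^2$ certifies either more than $s$ reversals or an exponentially growing mode.
Two optimization problems are not settled here: the best bound at fixed non-zero $|T|$ when $s\ge2$ or $t_U>0$, and the exact infimum for purely electrostatic barriers at relativistic energies.
The inequalities (\ref{I}) and (\ref{II}) hold in both cases.

\end{document}
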